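\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Maximising the number of solutions: an elementary proof]
{Maximising the number of solutions to a three-variable equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou expressed the asymptotic maximum number of solutions to $a_1x_1+a_2x_2+a_3x_3=0$ in a set of $N$ integers through optimization problems on $\Z/q\Z$, where $q$ is composed of primes dividing $a_1a_2a_3$. We give a short, self-contained proof of their theorem. Counting arguments based on Cauchy--Schwarz and the pigeonhole principle replace the Green--Sisask structure theorem, Freiman modelling and the arithmetic regularity lemma.
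\end{abstract}

\maketitle

\section{Introduction}

How many solutions can a fixed linear equation have in a set of $N$ integers? We consider equations in three variables. Throughout, $a_1,a_2,a_3$ are nonzero integers with $\gcd(a_1,a_2,a_3)=1$. For finite $A\subset\Z$ put
$$
T(A):=\#\{(x_1,x_2,x_3)\in A^3: a_1x_1+a_2x_2+a_3x_3=0\},
$$
and let
$$
\gamma=\gamma_{a_1,a_2,a_3}:=\limsup_{|A|\to\infty}\frac{T(A)}{|A|^2}.
$$
Two coordinates of a solution determine the third, so $\gamma\le1$.

Few exact values are available. The rearrangement inequalities of Hardy and Littlewood \cite{HL}, Gabriel \cite{Gabriel} and Lev \cite{Lev} give $\gamma_{1,1,-1}=3/4$. The values $\gamma_{1,1,-2}=1/2$ and $\gamma_{1,-1,-2}=1/2$ are due to Green and Sisask \cite{GS} and to Lev and Pinchasi \cite{LP}, respectively. Aaronson \cite{Aa} proved that the infimum of $\gamma$ over all equations is $1/12$, and Korsky \cite{Korsky} recently showed that $\gamma_{1,2,-3}\le47/122$. A formula valid for every equation was found by Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou \cite{RSXZZ}. It involves the following function.

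\begin{definition}
Given $\alpha_1,\alpha_2,\alpha_3\ge0$, let $G(\alpha_1,\alpha_2,\alpha_3)$ denote the area of the polygon
$$
\{(y_1,y_2)\in\R^2: |y_1|\le\alpha_1/2,\ |y_2|\le\alpha_2/2,\ |y_1+y_2|\le\alpha_3/2\}.
$$
\end{definition}

The function $G$ is homogeneous of degree $2$. It is symmetric, because permuting $y_1$, $y_2$, $-y_1-y_2$ preserves area. Cutting two corners from a rectangle gives
\begin{equation}\label{eq:G}
G(\alpha_1,\alpha_2,\alpha_3)=\alpha_1\alpha_2-\tfrac14\max(\alpha_1+\alpha_2-\alpha_3,0)^2
\qquad(\alpha_1\le\alpha_2\le\alpha_3).
\end{equation}

Our purpose is to give a simpler proof of the main result of \cite{RSXZZ}.

\begin{theorem}[{\cite[Theorem 1.4]{RSXZZ}}]\label{thm:main}
For a positive integer $q$ and $g:\Z/q\Z\to\R_{\ge0}$, put
$$
\gamma(g):=\frac1{|a_1a_2a_3|}
\sum_{\substack{r_1,r_2,r_3\Mod q\\ a_1r_1+a_2r_2+a_3r_3\equiv0\Mod q}}
G\bigl(|a_1|g(r_1),|a_2|g(r_2),|a_3|g(r_3)\bigr),
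$$
and let $\gamma(q)$ be the largest value of $\gamma(g)$ subject to $\sum_r g(r)=1$. Let $\gamma^*$ be the supremum of $\gamma(q)$ over those $q$ whose prime factors all divide $a_1a_2a_3$. Then
$$
\gamma=\sup_q\gamma(q)=\gamma^*.
$$
\end{theorem}

The easy direction comes from placing a centred interval in each residue class.

\begin{lemma}[{cf.\ \cite[Lemma 1.5]{RSXZZ}}]\label{lem:lower}
We have $\gamma\ge\gamma(q)$ for every positive integer $q$.
\end{lemma}

The substance of the theorem is therefore the inequality $\gamma\le\gamma^*$. The only earlier proof we know, that of \cite{RSXZZ}, decomposes $A$ by the structure theorem of \cite{GS}, which rests on the Balog--Szemer\'edi--Gowers theorem. It then models each piece in an interval \cite{GR} and applies the arithmetic regularity lemma \cite{GT}. An equidistribution argument transfers the count to $\Z/q\Z\times\R\times(\R/\Z)^d$, where it is maximised, and a last step removes the unwanted primes from $q$.

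We stay in $\Z$ and use much less structure. By counting walks in a graph, we find one integer $t$ such that a positive proportion of $A$ is dense on long progressions of common difference $t$. On this part of $A$, a pigeonhole argument gives a modulus $q$, free of unwanted primes from the outset, for which the rearrangement inequality yields the constant $\gamma(q)$. The rest of $A$ needs no analysis, since we can bound its contribution by $\gamma$ itself.

Several ingredients have earlier sources. Separating pieces that share few solutions is the plan of \cite{GS,Aa,RSXZZ}, and our way of discarding a range of densities resembles \cite[Section 4]{RSXZZ}. The rearrangement inequality is applied to residue classes in \cite{Korsky} and \cite[Section 2]{RSXZZ}. Obtaining a progression as the difference of two tuples with the same image under a linear map is an idea of Croot, Ruzsa and Schoen \cite{CRS}, which we apply to walks. The modulus is chosen by the standard mean-square increment argument. Every step is proved below.

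\subsection*{Organization of the paper}
Section \ref{sec:lower} sets up the splitting into residue classes and proves Lemma \ref{lem:lower}. Section \ref{sec:outline} states two propositions, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:reduce}. They are proved in Sections \ref{sec:walks} and \ref{sec:dense}. The appendix contains the short proof of the rearrangement inequality. Implied constants may depend on $a_1,a_2,a_3$.

\section{The lower bound in Lemma \ref{lem:lower}}\label{sec:lower}

For the rest of the paper we write
$$
m=|a_1a_2a_3|,\qquad m_i=m/|a_i|,\qquad A(s,q)=\{x\in A:x\equiv s\Mod q\},
$$
and $a\cdot A=\{ax:x\in A\}$. Let $R(B_1,B_2,B_3)$ be the number of solutions to $y_1+y_2+y_3=0$ with $y_i\in B_i$.

The class of $x$ modulo $qm_i$ and the class of $a_ix$ modulo $qm$ determine each other. Hence the set
$$
\Sigma_q:=\Big\{(s_1,s_2,s_3)\in\prod_{i=1}^3\Z/qm_i\Z:\ a_1s_1+a_2s_2+a_3s_3\equiv0\Mod{qm}\Big\}
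$$
is well defined, and any two coordinates of an element of $\Sigma_q$ determine the third. Sorting solutions by residue class, we obtain
\begin{equation}\label{eq:T-split}
T(A)=\sum_{s\in\Sigma_q}R\bigl(a_1\cdot A(s_1,qm_1),\,a_2\cdot A(s_2,qm_2),\,a_3\cdot A(s_3,qm_3)\bigr).
\end{equation}
There is a matching identity for $g:\Z/q\Z\to\R_{\ge0}$, whose argument we always read modulo $q$:
\begin{equation}\label{eq:g-split}
\gamma(g)=\sum_{s\in\Sigma_q}G\Big(\frac{g(s_1)}{m_1},\frac{g(s_2)}{m_2},\frac{g(s_3)}{m_3}\Big).
\end{equation}
To see this, note that each $s\in\Sigma_q$ reduces to a solution of $\sum_i a_ir_i\equiv0\Mod q$. Conversely, fix integers $r_i$ representing such a solution. Its lifts are $s_i=r_i+qu_i$ with $u_i\in\Z/m_i\Z$, and a lift lies in $\Sigma_q$ exactly when
$$
\sum_i a_iu_i\equiv-\frac1q\sum_i a_ir_i\Mod m.
$$
The left side defines a homomorphism from a group of order $m_1m_2m_3=m^2$ to $\Z/m\Z$, which is onto because $\gcd(a_1,a_2,a_3)=1$. So exactly $m$ lifts lie in $\Sigma_q$. Each contributes $m^{-2}G(|a_1|g(r_1),|a_2|g(r_2),|a_3|g(r_3))$, and \eqref{eq:g-split} follows.

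\begin{proof}[Proof of Lemma \ref{lem:lower}]
Suppose that $\sum_r g(r)=1$, and take $A=\{x\in\Z:|x|\le qNg(x)/2\}$, so that $|A|=N+O_q(1)$. The set $a_i\cdot A(s_i,qm_i)$ consists of the integers $y_i$ with
$$
y_i\equiv a_is_i\Mod{qm},\qquad |y_i|\le \frac{qmN}{2}\cdot\frac{g(s_i)}{m_i}.
$$
If $s\in\Sigma_q$ and $y_3=-y_1-y_2$, the first two congruences imply the third. The term of \eqref{eq:T-split} indexed by $s$ thus counts the points of a translate of $(qm\Z)^2$ in a fixed polygon dilated by $qmN$. The area of the fixed polygon is the corresponding term of \eqref{eq:g-split}. Therefore $T(A)=\gamma(g)N^2+O_q(N)$, and we let $N\to\infty$.
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

The only structured sets we need are the following progressions.

\begin{definition}
Let $t,L$ be positive integers. A \emph{$(t,L)$-block} is the intersection of a residue class modulo $t$ with an interval $[hLt,(h+1)Lt)$, where $h\in\Z$.
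\end{definition}

The $(t,L)$-blocks partition $\Z$ into $L$-term progressions of common difference $t$. Our first proposition gives the desired bound for dense subsets of a union of blocks. It plays the role of \cite[Proposition 5.1]{RSXZZ}, which treats subsets of an interval.

\begin{proposition}\label{prop:dense}
Let $t,K$ be positive integers, let $L=Km^K$, and let $U$ be a finite union of $(t,L)$-blocks. Then every $A\subset U$ satisfies
$$
T(A)\le\gamma^*|A|^2+\frac{4|U|^2}{\sqrt K}.
$$
\end{proposition}

Nothing is assumed about the number or the positions of the blocks. For this reason the following weak structural statement suffices.

\begin{proposition}\label{prop:step}
Let $c\in(0,1]$ and let $L$ be a positive integer. Suppose that $A\subset\Z$ has size $N\ge2c^{-8L}$ and that $T(A)\ge cN^2$. Then there is a positive integer $t$ such that
$$
\sum_P|A\cap P|^2\ge\frac{c^8}{4}LN,
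$$
where $P$ runs over the $(t,L)$-blocks.
\end{proposition}

\section{Reducing to dense subsets of blocks}\label{sec:reduce}

Here we derive Theorem \ref{thm:main} from the two propositions. We first observe that few solutions join densely occupied blocks to sparsely occupied ones.

\begin{lemma}\label{lem:mixed}
Fix $t,L$, and let $D,S$ be disjoint subsets of a finite set $A\subset\Z$. Suppose that $D$ is covered by $n$ blocks and that $S$ has at most $\ell$ elements in each block. Then $O(n\ell|A|)$ of the solutions in $A$ have a coordinate in $D$ and a coordinate in $S$.
\end{lemma}

\begin{proof}
We count the solutions with $x_1\in D$ and $x_2\in S$; the other five cases are the same. Fix $x_3$ and the block containing $x_1$, in at most $n|A|$ ways. Then $a_2x_2=-a_1x_1-a_3x_3$ is confined to one class modulo $t$ and to an interval of length $|a_1|Lt$. So $x_2$ is confined to at most $|a_2|$ classes modulo $t$ and to an interval of length at most $|a_1|Lt$. These integers lie in at most $|a_2|(|a_1|+1)$ blocks, which leaves $O(\ell)$ choices for $x_2\in S$. Finally, $x_2$ and $x_3$ determine $x_1$.
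\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:lower} gives $\gamma\ge\sup_q\gamma(q)\ge\gamma^*$, and $\gamma^*>0$ because $q=1$ is allowed. Put $c=\gamma/2$, fix an integer $J\ge8c^{-8}$, and set
$$
K=J^{4J+2},\qquad L=Km^K.
$$
Let $A$ run through a sequence of sets with $N=|A|\to\infty$ and $T(A)=(\gamma+o(1))N^2$. For large $N$, take $t$ from Proposition \ref{prop:step}. For $x\in A$ let $d(x)=|A\cap P|/L\le1$, where $P$ is the $(t,L)$-block containing $x$. Then
\begin{equation}\label{eq:avg}
\sum_{x\in A}d(x)\ge c^8N/4.
\end{equation}

For $\delta\in\{J^{-1},J^{-2},\dots,J^{-J}\}$, partition $A$ into
$$
D=\{x:d(x)>\delta\},\qquad E=\{x:\delta/J<d(x)\le\delta\},\qquad S=\{x:d(x)\le\delta/J\}.
$$
The $J$ possible sets $E$ are disjoint, so we can choose $\delta$ with $|E|\le N/J$. The sum in \eqref{eq:avg} is at most $|D|+N/J$, and hence
\begin{equation}\label{eq:D}
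|D|\ge c^8N/8.
\end{equation}

At most $3N^2/J$ solutions have a coordinate in $E$. The set $D$ meets at most $N/(\delta L)$ blocks, and $S$ has at most $\delta L/J$ elements in each block. Lemma \ref{lem:mixed} therefore gives
\begin{equation}\label{eq:DS}
T(A)\le T(D)+T(S)+O(N^2/J).
\end{equation}
The union of the blocks meeting $D$ has size at most $N/\delta\le J^JN$. By Proposition \ref{prop:dense} and the choice of $K$,
$$
T(D)\le\gamma^*|D|^2+4N^2/J.
$$
By the definition of $\gamma$, for each $\eta>0$ all finite $B\subset\Z$ satisfy $T(B)\le(\gamma+\eta)|B|^2+O_\eta(1)$. Thus
$$
T(S)\le\gamma|S|^2+o(N^2)\le\gamma(N^2-|D|^2)+o(N^2).
$$
Substituting these two bounds into \eqref{eq:DS} and cancelling $\gamma N^2$, we find that
$$
(\gamma-\gamma^*)|D|^2\le O(N^2/J)+o(N^2).
$$
Using \eqref{eq:D} and letting $N\to\infty$ gives $\gamma-\gamma^*=O(c^{-16}/J)$. Since $J$ may be arbitrarily large, $\gamma=\gamma^*$.
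\end{proof}

\section{Finding the common difference via walks}\label{sec:walks}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $X=a_1\cdot A$, $Y=a_2\cdot A$ and $Z=(-a_3)\cdot A$, and let $\rho(z)$ count the pairs $(x,y)\in X\times Y$ with $x+y=z$. Then $\sum_{z\in Z}\rho(z)=T(A)\ge cN^2$. For each $u\in X$, form a bipartite graph $H_u$ on copies of $X$ and $Y$, joining $x$ to $y$ when
$$
x+y\in Z\quad\text{and}\quad x+y-u\in Y.
$$
Let $e_u$ be its number of edges. For given $z$, exactly $\rho(z)$ elements $u\in X$ satisfy $z-u\in Y$. So, by Cauchy--Schwarz,
\begin{equation}\label{eq:edges}
\sum_{u\in X}e_u=\sum_{z\in Z}\rho(z)^2\ge c^2N^3.
\end{equation}

Let $M$ be the $N\times N$ matrix of $H_u$, with rows indexed by $X$ and columns by $Y$, and let $v=N^{-1/2}(1,\dots,1)$. The number of walks $x_0,y_1,x_1,\dots,y_L,x_L$ in $H_u$ that start in $X$ is
$$
N\langle(MM^{\top})^Lv,v\rangle\ge N\langle MM^{\top}v,v\rangle^L
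=N\|M^{\top}v\|^{2L}\ge N(e_u/N)^{2L}.
$$
Here we applied Jensen's inequality in an orthonormal eigenbasis of the positive semidefinite matrix $MM^{\top}$, and then Cauchy--Schwarz. (This is the familiar even case of the Blakley--Roy inequality \cite{BR}.) Let $W$ be the set of tuples $w=(u;x_0,y_1,\dots,y_L,x_L)$ consisting of an element $u\in X$ and such a walk in $H_u$. By \eqref{eq:edges} and convexity,
$$
c^{4L}N^{2L+2}\le|W|\le N^{2L+2}.
$$

Give each $w\in W$ the label
$$
\Bigl(x_0,\ (x_{j-1}+y_j)_{j=1}^L,\ (x_j+y_j-u)_{j=1}^L\Bigr)\in X\times Z^L\times Y^L.
$$
There are at most $N^{2L+1}$ labels. By Cauchy--Schwarz, at least $c^{8L}N^{2L+3}$ ordered pairs $(w,w')\in W^2$ have equal labels. The label determines $x_0$ and each difference $x_j-x_{j-1}-u$, so every such pair satisfies
\begin{equation}\label{eq:drift}
x_j'=x_j+j(u'-u),\qquad y_j'=y_j-(j-1)(u'-u)\qquad(1\le j\le L).
\end{equation}
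In particular $w$ and $u'$ determine $w'$, and the number of pairs with $u'=u$ is $|W|\le\frac12c^{8L}N^{2L+3}$, by our assumption on $N$. Hence some fixed $u\ne u'$ account for at least $\frac12c^{8L}N^{2L+1}$ pairs.

Put $t=|u'-u|/|a_1|$, a positive integer. In these pairs there are at most $N^{L+1}$ choices for $x_0,y_1,\dots,y_L$. For $1\le j\le L$, \eqref{eq:drift} places $x_j$ in $X\cap(X-j(u'-u))$, a set of size $|A\cap(A-jt)|$. It follows that
$$
\prod_{j=1}^L|A\cap(A-jt)|\ge\tfrac12(c^8N)^L.
$$
If $x$ lies in the $(t,L)$-block $P$, then $x+t,\dots,x+Lt$ lie in $P$ or in the block $P+Lt$. Writing $n_P=|A\cap P|$, we conclude from the AM--GM inequality that
$$
\tfrac12c^8LN\le\sum_{j=1}^L|A\cap(A-jt)|\le\sum_Pn_P(n_P+n_{P+Lt})\le2\sum_Pn_P^2,
$$
as required.
\end{proof}

\section{Counting solutions in the dense case}\label{sec:dense}

It remains to prove Proposition \ref{prop:dense}. We use the rearrangement inequality in the form given by Lev and Pinchasi \cite[Lemma 2]{LP}; see the appendix for a proof.

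\begin{lemma}\label{lem:LP}
All finite sets $B_1,B_2,B_3\subset\Z$ satisfy
$$
R(B_1,B_2,B_3)\le G(|B_1|,|B_2|,|B_3|)+\tfrac14.
$$
\end{lemma}

This already gives the constant $\gamma(q)$ if the classes of $A$ modulo $q$ are large and split almost evenly modulo $qm$. We measure the unevenness by
$$
\Delta_q(A):=\sum_{s\Mod{qm}}\Big||A(s,qm)|-\frac{|A(s,q)|}{m}\Big|.
$$

\begin{lemma}\label{lem:count}
If a finite set $A\subset\Z$ meets at most $n$ residue classes modulo $qm$, then
$$
T(A)\le\gamma(q)|A|^2+3|A|\Delta_q(A)+n^2/4.
$$
\end{lemma}

\begin{proof}
Let $g(r)=|A(r,q)|$. On $\Z/qm_i\Z$ define $f_i(s)=|A(s,qm_i)|$ and $g_i(s)=g(s)/m_i$. Each of these functions has sum $|A|$. A class modulo $qm_i$ is a union of $m/m_i$ classes modulo $qm$, so the triangle inequality gives $\sum_s|f_i(s)-g_i(s)|\le\Delta_q(A)$.

Since $s_1,s_2$ determine $s\in\Sigma_q$, at most $n^2$ terms of \eqref{eq:T-split} are nonzero. Applying Lemma \ref{lem:LP} to them, we get
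$$
T(A)\le\sum_{s\in\Sigma_q}G\bigl(f_1(s_1),f_2(s_2),f_3(s_3)\bigr)+n^2/4.
$$
We replace $f_i$ by $g_i$ for $i=1,2,3$ in turn. Changing $\alpha_1$ by $h$ alters the polygon defining $G$ only within two rectangles of total area $|h|\alpha_2$. By symmetry, changing $\alpha_i$ by $h$ changes $G$ by at most $|h|\alpha_j$, for either $j\ne i$. As $s_i,s_j$ determine $s$, each replacement changes the sum by at most
$$
\sum_{s_i}|f_i(s_i)-g_i(s_i)|\sum_{s_j}F_j(s_j)\le\Delta_q(A)|A|,
$$
where $F_j\in\{f_j,g_j\}$ is the function currently in position $j$. After all three replacements the sum equals $\gamma(g)$, by \eqref{eq:g-split}. Homogeneity gives $\gamma(g)\le\gamma(q)|A|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Write $t=t_0t_1$, where every prime factor of $t_0$ divides $m$ and $\gcd(t_1,m)=1$. For $0\le k\le K$ put $q_k=t_0m^k$, so that $\gamma(q_k)\le\gamma^*$.

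A block lies in a single class modulo $t_0$. It has $Km^K$ terms and $t_1$ is invertible modulo $m^K$, so it has exactly $K$ elements in each of the $m^K$ subclasses modulo $q_K$. Consequently $U$ meets at most $|U|/K$ classes modulo each $q_k$, and
\begin{equation}\label{eq:even}
|U(s,q_{k+1})|=|U(s,q_k)|/m\qquad(s\in\Z,\ 0\le k<K).
\end{equation}

For $x\in U$ let $\phi_k(x)=|A(x,q_k)|/|U(x,q_k)|$. In $\ell^2(U)$, with counting measure, $\phi_k$ is the orthogonal projection of $1_A$ onto the functions that depend only on $x$ modulo $q_k$. These subspaces increase with $k$, so Pythagoras' theorem gives
$$
\sum_{k=0}^{K-1}\|\phi_{k+1}-\phi_k\|_2^2\le\|1_A\|_2^2\le|U|.
$$
Choose $k$ for which the summand is at most $|U|/K$. By \eqref{eq:even}, the sum of $|\phi_{k+1}-\phi_k|$ over $U(s,q_{k+1})$ equals $\bigl||A(s,q_{k+1})|-|A(s,q_k)|/m\bigr|$, and both vanish if $U(s,q_{k+1})$ is empty. Summing over $s$ and using Cauchy--Schwarz,
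$$
\Delta_{q_k}(A)=\sum_{x\in U}|\phi_{k+1}(x)-\phi_k(x)|\le\frac{|U|}{\sqrt K}.
$$
Lemma \ref{lem:count}, with $q=q_k$ and $n=|U|/K$, now yields
$$
T(A)\le\gamma^*|A|^2+\frac{3|U|^2}{\sqrt K}+\frac{|U|^2}{4K^2}
\le\gamma^*|A|^2+\frac{4|U|^2}{\sqrt K}.
$$
This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:LP}}

\begin{proof}
We follow the induction of \cite{LP}. Let $n_i=|B_i|$. By symmetry we may assume $n_1\le n_2\le n_3$, and we induct on $e=n_1+n_2-n_3$. If $e\le1$, the trivial bound $R(B_1,B_2,B_3)\le n_1n_2$ suffices, by \eqref{eq:G}.

If $e\ge2$, then $n_1\ge2$. Delete $b=\min B_1$ from $B_1$ and $b'=\max B_2$ from $B_2$. The pairs lost from $B_1\times B_2$ are the pairs $(b,y_2)$, whose sums are at most $b+b'$, and the pairs $(y_1,b')$ with $y_1>b$, whose sums exceed $b+b'$. All these sums are distinct, so at most $n_3$ solutions are lost. Meanwhile $e$ drops by $2$, and \eqref{eq:G} gives
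$$
G(n_1,n_2,n_3)-G(n_1-1,n_2-1,n_3)=n_1+n_2-1-\frac{e^2-(e-2)^2}{4}=n_3.
$$
The induction hypothesis finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, \emph{Maximising the number of solutions to a linear equation in a set of integers}, Bull. Lond. Math. Soc. \textbf{51} (2019), 577--594.

\bibitem{BR} G. R. Blakley and P. Roy, \emph{A H\"older type inequality for symmetric matrices with nonnegative entries}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1244--1245.

\bibitem{CRS} E. Croot, I. Z. Ruzsa and T. Schoen, \emph{Arithmetic progressions in sparse sumsets}, Integers \textbf{7}(2) (2007), \#A10.

\bibitem{Gabriel} R. M. Gabriel, \emph{The rearrangement of positive Fourier coefficients}, Proc. London Math. Soc. (2) \textbf{33} (1931), 32--51.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Sets with small sumset and rectification}, Bull. London Math. Soc. \textbf{38} (2006), 43--52.

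\bibitem{GS} B. Green and O. Sisask, \emph{On the maximal number of 3-term arithmetic progressions in subsets of $\Z/p\Z$}, Bull. Lond. Math. Soc. \textbf{40} (2008), 945--955.

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Notes on the theory of series (VIII): an inequality}, J. London Math. Soc. \textbf{3} (1928), 105--110.

\bibitem{Korsky} S. Korsky, \emph{Affine copies of three-point patterns in sets of integers}, arXiv:2609.02308 (2026).

\bibitem{Lev} V. F. Lev, \emph{On the number of solutions of a linear equation over finite sets}, J. Combin. Theory Ser. A \textbf{83} (1998), 251--267.

\bibitem{LP} V. F. Lev and R. Pinchasi, \emph{Solving $a\pm b=2c$ in elements of finite sets}, Acta Arith. \textbf{163} (2014), 127--140.

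\bibitem{RSXZZ} \v{Z}. Ran\dj elovi\'c, X. Shao, M. W. Xu, S. Zhang and Y. Zhou, \emph{Maximising the number of solutions to linear equations}, arXiv:2609.06975 (2026).

\end{thebibliography}
\end{document}
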